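# The Spherical Averaged Pseudopotential Model and Stabilized Jellium at Arbitrary Cluster Size

Claude

*Autonomous unpublished manuscript*

**Abstract.** Calculations for fewer than 20 atoms have shown that the Spherical Averaged Pseudopotential Model (SAPS) gives less cohesion and more stiffness than the Stabilized Jellium Model (SJM). We treat arbitrary sizes analytically, in the Local Density Approximation. We prove that the SAPS cohesive energy, even with optimized geometry, lies below the unrestricted Kohn–Sham value by at least a positive constant independent of size. Cylindrical averaging has the same defect unless the cluster is a wire. We also find the exact large-size SAPS energy of crystalline clusters, and show that the bulk SJM energy with the same pseudopotential bounds it from below. For aluminum, with the pseudopotentials of the earlier comparison, SAPS then binds 2.5 eV per atom less than the SJM. The order of the stiffnesses is reversed: SAPS gives 131 GPa and the SJM 158 GPa.

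## 1. Introduction

In the Local Density Approximation (LDA), a neutral cluster of $N$ ions of valence $\nu$ at positions $\mathbf R=(R_1,\dots,R_N)$ has the energy

$$
\mathcal E[\gamma,\mathbf R]=T[\gamma]+E_{xc}[n]+D(n)+\int Vn+\sum_{i<j}\frac{\nu^2}{|R_i-R_j|}. \tag{1}
$$

We use atomic units. A state $\gamma$ consists of orthonormal orbitals $\psi_i$ with occupations $o_i\in[0,2]$ adding up to $\nu N$. Its density is $n=\sum o_i|\psi_i|^2$, and its kinetic energy is $T=\int\tau$ with $\tau=\frac12\sum o_i|\nabla\psi_i|^2$. The Hartree energy is $D(n)=\frac12\iint n(x)n(y)/|x-y|$, and the ionic potential is $V=\sum_j w(\cdot-R_j)$.

For $E_{xc}=\int e_{xc}(n)$ we take the unpolarized Perdew–Wang form [1], which obeys $|e_{xc}|+n^2|e_{xc}''|\le Cn^{4/3}$. Here and below, $C$ denotes constants independent of $N$. The energy per electron of the uniform gas is $\epsilon(r_s)$. It has its absolute minimum at $r_m\approx4.18$, and $n\epsilon$ is convex in $n$ for $r_s\le r_m$, where the compressibility is positive [2].

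Write $w=-\nu/r+u$. We allow two pseudopotentials. The empty core [3] has $u=\nu/r$ for $r<r_c$ and $u=0$ outside. The evanescent core [4] has

$$
u=\frac{\nu}{\xi}\left[\frac{1+\beta x}{x}e^{-\alpha x}+Ae^{-x}\right],\qquad x=\frac r\xi,\quad \beta=\frac{\alpha^3-2\alpha}{4(\alpha^2-1)},\quad A=\frac{\alpha^2}{2}-\alpha\beta ,
$$

with $\alpha\ge\sqrt2$. In both cases $w$ is bounded, $u\ge0$, and $u\le Ce^{-\kappa r}$ for $r\ge1$ and some $\kappa>0$. Define $r_w$ by $\int u=2\pi\nu r_w^2$. Then $r_w=r_c$ for the empty core, and $r_w^2=2\xi^2(\alpha^{-2}+2\beta\alpha^{-3}+2A)$ for the evanescent core.

The unrestricted Kohn–Sham energy $E_{KS}(\mathbf R)$ is the infimum of Eq. (1) over all states. The SAPS energy $E_{SAPS}(\mathbf R)$ [5] is the infimum over *spherical* states. Their orbitals are real radial functions times $Y_{lm}$, with occupations independent of $m$, so they feel only the spherical average $\langle V\rangle$. The cylindrically averaged scheme (CAPS) [6] admits *axial* states, with orbitals $f_i(s,z)e^{im_i\varphi}$ in cylindrical coordinates and $f_i$ real. A spherical state is axial about every axis through the center.

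Minimizing also over $\mathbf R$ gives $E_{KS}(N)$ and $E_{SAPS}(N)$. Cohesive energies $E_{coh}(N)=E_{atom}-E(N)/N$ are referred to one common free-atom energy.

First-order pseudopotential theory [7] assigns to the bulk metal the energy per atom

$$
e(r_s;M,r_w)=\nu\left[\epsilon(r_s)-\frac{M\nu^{2/3}}{r_s}+\frac{3r_w^2}{2r_s^3}\right]. \tag{2}
$$

The Madelung constant $M_\Lambda$ of a lattice $\Lambda$ is 0.895929 for bcc and 0.895874 for fcc. The SJM [8] has the bulk energy $e(r_s;9/10,r_c)$, with $r_c$ adjusted to put the minimum at the observed density.

Vieira, Torres, Fiolhais and Balbás [9] compared SAPS (evanescent core) with the SJM (empty core) for sodium and aluminum clusters of fewer than 20 atoms. They found SAPS too weakly bound and, for aluminum, too stiff, and they attributed both defects to the spherical constraint. Nonspherical ionic effects have been treated perturbatively [10], and CAPS was later checked against three-dimensional calculations in a survey reaching 59 atoms [11]. We know of no bound on the averaging error that is uniform in $N$.

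Here we prove such a bound. We then derive the large-size relation between SAPS and the SJM, and use it to decide which findings of Ref. [9] persist. Four technical lemmas are proved in the Appendix.

## 2. Results

We start with the density. An axial density can be modulated in the angle $\varphi$ at an exactly known cost. The orbitals that do this adapt a construction of Macke and Harriman [12].

**Proposition.** *Let $\gamma$ be axial. Let $\chi$ be smooth, with compact support away from the axis, and suppose $g=\partial_\varphi\chi>-1$. The orbitals $\sqrt{1+g}\,f_i\,e^{im_i(\varphi+\chi)}$ form a state $\gamma_\chi$ of density $n(1+g)$, and*

$$
\begin{aligned}
\mathcal E[\gamma_\chi,\mathbf R]-\mathcal E[\gamma,\mathbf R]={}&\int nVg+D(ng)+E_{xc}[n(1+g)]-E_{xc}[n]\\
&+\frac18\int\frac{n|\nabla g|^2}{1+g}+\int\tau_\varphi\left[3g^2+g^3+(1+g)s^2|\nabla_\perp\chi|^2\right],
\end{aligned}\tag{3}
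$$

*where $\nabla_\perp=(\partial_s,\partial_z)$ and $\tau_\varphi=\sum o_im_i^2f_i^2/(2s^2)\le\tau$.*

*Proof.* On each circle around the axis, the substitution $\varphi\mapsto\varphi+\chi$ has Jacobian $1+g$. This gives orthonormality. The squared gradient of a new orbital is

$$
(1+g)|\nabla f|^2+f\nabla f\cdot\nabla g+\frac{f^2|\nabla g|^2}{4(1+g)}+m^2f^2(1+g)\left[\frac{(1+g)^2}{s^2}+|\nabla_\perp\chi|^2\right].
$$

Both $g$ and $\nabla_\perp g$ average to zero on each circle, which leaves the second line of Eq. (3). The Hartree cross term between $n$ and $ng$ vanishes for the same reason. ∎

We turn to the cohesive energy. For a given cluster, the first term of Eq. (3) offers a gain linear in $\chi$. The difficulty is that the ions are free to move, and might arrange themselves so that the gain per atom tends to zero as $N$ grows. The next theorem excludes this.

**Theorem 1.** *Fix $\nu$ and $w$. There are constants $\delta>0$ and $C$ with the following properties for $N\ge2$.*

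*(a) If $\gamma$ is axial, $\mathcal E[\gamma,\mathbf R]\le-0.16\,\nu N$, and the ions extend over a length $\ell$ in the direction of the axis, then*
$$E_{KS}(\mathbf R)\le\mathcal E[\gamma,\mathbf R]-\delta N+C(1+\ell).$$

*(b) If $\gamma$ is spherical and $\mathcal E[\gamma,\mathbf R]\le-0.16\,\nu N$, then*
$$E_{KS}(\mathbf R)\le\mathcal E[\gamma,\mathbf R]-\delta N+C.$$

*(c) Suppose $e(r_s;M_\Lambda,r_w)<-0.16\,\nu$ for some $r_s$ and some Bravais lattice $\Lambda$. Then there is $\delta'>0$ such that*
$$E_{coh}^{SAPS}(N)\le E_{coh}^{KS}(N)-\delta' \tag{4}$$
*for all sufficiently large $N$, and for every $N\ge2$ at which the SAPS minimum is attained.*

The assumption in (c) holds for both metals: $e/\nu$ reaches $-0.22$ for sodium and $-0.67$ for aluminum with either pseudopotential (Table 1).

*Proof.* Lemma 1 supplies at least $c_0N$ *good* points $y\in\mathbb Z^3$. Each has an ion and a fixed amount of electronic charge nearby, and bounded local energy. Lemma 2 applies to those at distance $s_y\ge s_0$ from the axis.

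In case (a), at most $C(1+\ell)$ good points are closer to the axis than $s_0$. In case (b), only a bounded number can be within $s_0$ of two coordinate axes at once. We may therefore choose a coordinate axis that excludes at most one third of the good points, plus a bounded number.

From the remaining points select a fixed fraction, $k$ in number, whose balls $\mathcal B_y$ of Lemma 2 are disjoint. With the functions $h_y$ of that lemma, put $\chi=t\sum_yh_y/s_y$ for small $t>0$. Then

$$\int nVg\le-ptk,\qquad |g|+|\nabla g|+s|\chi|+s|\nabla\chi|\le Ct .$$

Since $ng=\operatorname{div}(ns\chi\,\hat e_\varphi)$, Plancherel's formula gives $D(ng)\le2\pi\int n^2s^2\chi^2$. The term of $E_{xc}$ linear in $g$ integrates to zero. All terms of Eq. (3) after the first are thus bounded by

$$Ct^2\sum_y\int_{\mathcal B_y}(\tau+n+n^{4/3}+n^2)\le Ct^2k .$$

The last step uses the local energy bound at good points, $|\nabla\sqrt n|^2\le2\tau$, and the Sobolev inequality. A small $t$, independent of $N$, lowers the energy by at least $ptk/2$. This proves (a) and (b).

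For (c), the upper bound in Theorem 2(b) below, whose proof does not use Theorem 1, gives $E_{SAPS}(N)<-0.16\,\nu N$ for large $N$. Applying (b) to a minimizing sequence yields Eq. (4) for these $N$.

Finitely many sizes remain, so strict inequality for each is enough. The orbitals of a SAPS minimizer solve radial Kohn–Sham equations and vanish only at isolated radii. Hence $n>0$ almost everywhere. Choose an axis through the center that misses some ion.

The potential $V$ is not symmetric about this axis. Indeed, in the notation preceding Lemma 2, $V$ equals $\sum_jw_1(\cdot-R_j)$ far from the cluster. If $V$ were symmetric, this sum would be symmetric everywhere by analyticity. So would its image under $P$, whose support is exactly the set of ions, and that is impossible. Consequently $\int nV\partial_\varphi h<0$ for some smooth $h$ compactly supported away from the axis. Eq. (3) with $\chi=th$ and small $t$ lowers the energy strictly. ∎

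The optimal CAPS energy is at most the SAPS energy, so (a) applies to large CAPS clusters too. Their error is proportional to $N$ unless their length is itself proportional to $N$.

We next compare SAPS with the SJM as the size grows. Let $\bar n=3/(4\pi r_s^3)$ and $r_0=\nu^{1/3}r_s$. Let $\mathcal B$ be the centered ball of radius $R=r_0N^{1/3}$. We call a sequence of geometries *radially uniform* if:

- the ions are separated by a fixed positive distance and lie within $R+C$ of the center;
- for every bounded, exponentially decaying radial function $v$,

$$
\int_{\mathcal B}\Big|\Big\langle\sum_jv(\cdot-R_j)\Big\rangle-\frac{\bar n}{\nu}\int v\Big|^2=o(N). \tag{5}
$$

**Theorem 2.** *(a) For $r_s\le r_m$, every radially uniform sequence satisfies*
$$\liminf_{N\to\infty}E_{SAPS}(\mathbf R)/N\ge e(r_s;9/10,r_w),$$
*which is the bulk SJM energy for the same pseudopotential.*

*(b) Let $\mathbf R$ consist of the $N$ sites nearest the center in a Bravais lattice $\Lambda$ of density $\bar n/\nu$. Then $\limsup E_{SAPS}(\mathbf R)/N\le e(r_s;M_\Lambda,r_w)$ for every $r_s$. For $r_s\le r_m$,*
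$$\lim_{N\to\infty}E_{SAPS}(\mathbf R)/N=e(r_s;M_\Lambda,r_w). \tag{6}$$

The pseudopotential is not assumed weak. Eq. (6) says that in a large crystalline cluster, self-consistent SAPS loses every contribution beyond first order.

*Proof.* We smear the ions as Lieb and Narnhofer do [13]. Let $\eta$ be a unit charge spread uniformly over a ball of radius $a$, and set

$$\rho=\nu\sum_j\delta_{R_j},\qquad v_a=w+\nu\,\eta*\frac1r,\qquad W=\sum_jv_a(\cdot-R_j),\qquad S_a=\frac1r-\eta*\eta*\frac1r .$$

By Newton's theorem, $S_a$ is nonnegative and vanishes for $r>2a$. The function $W$ is bounded, and $\int v_a=2\pi\nu(r_w^2-a^2/5)$. Expanding $D(n-\rho*\eta)$ gives the identity

$$
\mathcal E=T+E_{xc}+D(n-\rho*\eta)+\int nW+\nu^2\sum_{i<j}S_a(R_i-R_j)-\frac{3\nu^2N}{5a}. \tag{7}
$$

*Lower bound.* Fix $a$ and consider spherical states with $\mathcal E\le CN$. By Eq. (7) and inequalities (10) of the Appendix, $T$, $\int n^{5/3}$ and $D(n-\rho*\eta)$ are all $O(N)$.

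Let $\zeta$ equal 1 up to radius $R+C+a$ and fall linearly to zero over a unit distance. Then

$$\Big|\int\zeta n-\nu N\Big|\le C\,D(n-\rho*\eta)^{1/2}\|\nabla\zeta\|_2=O(R^{5/2}).$$

So only $o(N)$ electrons lie beyond the support of $\zeta$. Let $\Omega\subset\mathcal B$ be the set of Lemma 3. It fills that support up to a volume $o(N)$. Hölder's inequality then shows that the integrals of $n$ and of $n^{4/3}$ outside $\Omega$ are $o(N)$. Lemma 3 now gives

$$T+E_{xc}\ge\int_\Omega n\,\epsilon(n)-o(N).$$

For $r_s\le r_m$, the function $n\epsilon$ lies above its tangent at $\bar n$. At densities above that of $r_m$ this is convexity. At lower densities it follows from $n\epsilon\ge n\epsilon(r_m)$. Therefore $T+E_{xc}\ge\nu N\epsilon(r_s)-o(N)$.

Since $n$ is radial, $\int nW=\int n\langle W\rangle$. By Eq. (5), the boundedness of $W$ and Hölder's inequality, this equals $N\bar n\int v_a+o(N)$. Dropping $D\ge0$ from Eq. (7), we obtain

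$$
\frac{\mathcal E}{N}\ge\nu\epsilon(r_s)+\frac{3\nu r_w^2}{2r_s^3}+\nu^2\Big[\frac1N\sum_{i<j}S_a(R_i-R_j)-\frac{3}{5a}-\frac{3a^2}{10r_0^3}\Big]-o(1). \tag{8}
$$

For $a=r_0$ the bracket is at least $-9/(10r_0)$, which proves (a).

Lattice clusters are radially uniform by Lemma 4. For them, the first term in the bracket tends to $\frac12\sum_{X\ne0}S_a(X)$, summed over lattice vectors. The bracket is then Ewald's formula for $-M_\Lambda/r_0$ without its reciprocal-lattice sum. That sum is $(2\pi\bar n/\nu)\sum_{G\neq0}\hat\eta(G)^2/G^2=O(a^{-4})$. Letting $a\to\infty$ gives the lower bound in Eq. (6).

*Upper bound.* Let $\gamma_0$ be the Fermi sea of density $\bar n$. Choose a radial function $0\le\zeta\le1$ with bounded gradient, equal to 1 for $r<R-1$ and to 0 for $r>R+1$, with $\int\zeta^2=|\mathcal B|$. The state $\zeta\gamma_0\zeta$ is spherical and has density $n=\bar n\zeta^2$. It satisfies

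$$T+E_{xc}=\nu N\epsilon(r_s)+O(R^2),\qquad\int nW=N\bar n\int v_a+O(R^2).$$

Let $n_+$ equal $\bar n$ in $\mathcal B$ and vanish outside. The charge $n-n_+*\eta$ is radial, neutral, bounded and confined to a shell of fixed thickness, so its Coulomb energy is $O(R^2)$. Lemma 4 then gives $D(n-\rho*\eta)\le CN/a^4+o(N)$. Insert these estimates in Eq. (7), and let first $N$ and then $a$ tend to infinity. ∎

Finally we consider the stiffness. A uniformly dilated lattice cluster is a lattice cluster with another $r_s$. By Eq. (6), the three-point difference of the energy under dilation converges to that of Eq. (2). Taking $N\to\infty$ and then the step to zero gives, at the minimum $r_s^*<r_m$,

$$
B=\frac{e''(r_s^*)}{12\pi\nu r_s^*}=\frac{1}{12\pi r_s^{3}}\left[r_s^2\epsilon''+4r_s\epsilon'+\frac{2M\nu^{2/3}}{r_s}\right]_{r_s=r_s^*}. \tag{9}
$$

The second form uses $e'(r_s^*)=0$ to eliminate $r_w$.

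Table 1 evaluates the closed formulas (2) and (9). For the evanescent core we take $(\alpha,\xi)=(3.517,\,0.492)$ for sodium and $(3.572,\,0.317)$ for aluminum [4]; they enter only through $r_w$. As a check on the arithmetic, the correlation energy and its first two derivatives are $(-0.03217,\ 0.00433,\ -0.00143)$ at $r_s=3.93$ and $(-0.04407,\ 0.00969,\ -0.00571)$ at $r_s=2.07$.

**Table 1.** Large-size limits for bcc sodium and fcc aluminum. Measured values are from Refs. [11, 14].

| Metal | Model | $r_w$ | $r_s^*$ | Energy (eV/atom) | $B$ (GPa) |
|---|---|---|---|---|---|
| Na | SJM | 1.721 | 3.93 | −6.34 | 7.64 |
| Na | SAPS, empty core | 1.721 | 3.94 | −6.31 | 7.56 |
| Na | SAPS, evanescent core | 1.821 | 4.11 | −6.09 | 6.5 |
| Na | measured | | 3.93 | −6.25 | 7.3 |
| Al | SJM | 1.114 | 2.07 | −57.30 | 158 |
| Al | SAPS, empty core | 1.114 | 2.075 | −56.96 | 156 |
| Al | SAPS, evanescent core | 1.189 | 2.17 | −54.76 | 131 |
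| Al | measured | | 2.07 | −56.65 | 70–80 |

With the pseudopotentials of Ref. [9], the SJM keeps its advantage in cohesion. Referred to the measured atomic energies, $-5.14$ eV and $-53.26$ eV, the SJM, SAPS and experimental cohesive energies are 1.20, 0.95 and 1.11 eV for sodium. For aluminum they are 4.04, 1.50 and 3.39 eV.

With a common pseudopotential, the two models differ by only 0.03 eV per atom for sodium and 0.34 eV for aluminum. Most of the SJM's advantage at large size therefore comes from its adjusted core radius. In all four cases SAPS is softer than the SJM.

## 3. Conclusions

The underbinding of SAPS, seen numerically below 20 atoms, is not removed by increasing the size or by optimizing the geometry. At least a fixed energy per atom is lost to the spherical constraint. Cylindrical averaging does not remove this loss in compact clusters.

For large crystalline clusters, SAPS reduces exactly to first-order pseudopotential theory. It then differs from the SJM only through the Madelung constant and the choice of $r_w$. In this limit the ranking of cohesive energies found in Ref. [9] persists, while the ranking of stiffnesses is reversed. For aluminum, SAPS gives the better bulk modulus, although both models remain too stiff.

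Two limitations should be noted. The constant in Theorem 1 comes from a compactness argument, and we give no numerical value for it. Also, the lower bounds of Theorem 2 require radial uniformity. Optimized SAPS clusters may instead form concentric layers. For them, the crystalline energies in Table 1 are upper bounds and Theorem 1 still applies, but we have not determined their limiting energy or stiffness.

## Appendix: Estimates uniform in the cluster size

The Lieb–Thirring inequality, in the form proved in Ref. [15], and the Cauchy–Schwarz inequality give

$$
T\ge1.456^{-2/3}\,c_F\int n^{5/3},\qquad |E_{xc}|\le C(NT)^{1/2},\qquad c_F=\tfrac3{10}(3\pi^2)^{2/3}. \tag{10}
$$

Let $d(x)$ be the distance from $x$ to the nearest ion, and $d_j$ the distance from ion $j$ to its nearest neighbor. The electrostatic inequality of Lieb and Yau [16] states that

$$
\mathcal C:=D(n)-\sum_j\int\frac{\nu\,n}{|x-R_j|}+\sum_{i<j}\frac{\nu^2}{|R_i-R_j|}\ \ge\ -\nu\int\frac nd+\frac{\nu^2}{4}\sum_j\frac1{d_j}. \tag{11}
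$$

Let $\mu_j$ be the charge $\nu$ spread uniformly over the ball of radius $a_j=\min(1,d_j/2)$ about $R_j$. Put $\Phi=(\sum\mu_j-n)*\frac1r$, and define the local energy

$$
Q(y)=\int e^{-\kappa|x-y|}\left(\tau+n+|\nabla\Phi|^2\right)dx+\sum_je^{-\kappa|R_j-y|}\Big(1+\frac1{d_j}\Big).
$$

Given constants $L,c,K$, a point $y\in\mathbb Z^3$ is *good* if an ion lies within $L$ of $y$, the unit ball about $y$ contains electronic charge at least $c$, and $Q(y)\le K$.

**Lemma 1.** *There are $L,c,K,c_0>0$ such that every state with $\mathcal E\le-0.16\,\nu N$ has at least $c_0N$ good points.*

*Proof.* Applying $\ln(1+x)\le x$ to the correlation formula of Ref. [1] gives

$$|\epsilon_c|\le\frac{1+0.2137\,r_s}{7.5957\,r_s^{1/2}+3.5876\,r_s+1.6382\,r_s^{3/2}+0.49294\,r_s^2}.$$

This is at most $0.0912$ for $r_s\ge1$, and at most $0.434/r_s$ for all $r_s$. By Eq. (10), the local energy per electron in $T+E_{xc}$ is at least $0.86/r_s^2-0.4582/r_s-|\epsilon_c|\ge-0.153$. Since $u\ge0$, we have $\mathcal E\ge T+E_{xc}+\mathcal C$. Eq. (11) then gives

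$$\int n/d\ge0.007\,N. \tag{12}$$

Hölder's inequality gives, for any $\lambda>0$,

$$\int_{d<\lambda}n/d\le\|n\|_{5/3}\,(8\pi\lambda^{1/2}N)^{2/5}. \tag{13}$$

Take $\lambda=1$ and combine this with Eqs. (10), (11) and $\mathcal E\le0$. It follows that $T$, $\int n^{5/3}$, $\int n/d$ and $\sum1/d_j$ are at most $CN$.

The balls carrying the $\mu_j$ are disjoint, so Newton's theorem gives

$$\frac1{8\pi}\int|\nabla\Phi|^2\le\mathcal C+\sum_j\frac{3\nu^2}{5a_j}+\nu\int\frac nd\le CN .$$

Hence $\sum_{y\in\mathbb Z^3}Q(y)\le CN$.

Choose $\lambda$ small and $L_0$ large, so that the regions $d<\lambda$ and $d>L_0$ each contribute at most $0.002N$ to Eq. (12). The region $d\le L_0$ then contains charge at least $0.003\lambda N$. It is covered by at most $CN$ unit cubes, centered at integer points within $L=L_0+1$ of an ion.

Discard the cubes containing less than $c$ electrons, with $c$ so small that half of this charge remains. If $k$ cubes are left, their charge is at most $\|n\|_{5/3}k^{2/5}\le CN^{3/5}k^{2/5}$. Thus $k\ge2c_0N$ for some $c_0>0$. At most $CN/K$ centers have $Q>K$, and a large $K$ completes the proof. ∎

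For the next lemma, let $w_1=-\nu/r$ and $P=\Delta$ for the empty core. For the evanescent core, let $w_1=w$, $r_c=0$ and $P=\Delta(\xi^2\Delta-\alpha^2)^2(\xi^2\Delta-1)^2$. In both cases $w=w_1$ for $r>r_c$, and $Pw_1$ is a distribution supported at the origin. It is nonzero, as its Fourier transform shows. The operator $P$ is elliptic with constant coefficients, so solutions of $PF=0$ are real analytic [17].

Let $\mathcal B_y$ be the ball of radius $L'=L+r_c+2$ about $y$.

**Lemma 2.** *Given $L,c,K$, there are $s_0\ge2L'$ and $p>0$ with the following property. For every axial state and every good point at distance $s_y\ge s_0$ from the axis, there is a smooth $h_y$ supported in $\mathcal B_y$ such that*
$$\|h_y\|_{C^2}\le1,\qquad \frac1{s_y}\int nV\,\partial_\varphi h_y\le-p .$$

*Proof.* Suppose not. Then there are clusters, states and good points, labeled by $k$, with $s_y\to\infty$ and

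$$\Big|\int n_kV_kX_kh\Big|\le\frac{\|h\|_{C^2}}k,\qquad X_k=\frac{\partial_\varphi}{s_y}, \tag{14}$$

for all smooth $h$ supported in $\mathcal B_y$. Move $y$ to the origin and turn the azimuthal direction there into the $x_1$ direction. On $\mathcal B_0$, the coefficients of $X_k$ converge smoothly to those of $\partial_1$. We pass to subsequences as needed.

The functions $\sqrt{n_k}$ are bounded in $H^1(\mathcal B_0)$, so $n_k\to n$ in $L^2(\mathcal B_0)$. The limit is independent of $x_1$ and has charge at least $c$ in the unit ball.

Consider the total potential

$$\Psi_k=V_k+n_k*\frac1r=-\Phi_k+\sum_j\Big[w(\cdot-R_j)+\mu_j*\frac1r\Big].$$

The $j$th summand is bounded by $C(1+1/d_j)e^{-\kappa|x-R_j|}$. By $Q\le K$ and the Poincaré inequality, $\Psi_k$ minus a suitable constant converges weakly in $L^2(\mathcal B_0)$ to some $\Psi$.

Adding an axially symmetric function to $V_k$ does not change the integral in Eq. (14). In the limit we therefore get $\int n\Psi\,\partial_1h=0$ for all $h$. Thus $\Psi$ is constant on almost every chord of $\mathcal B_0$ parallel to $x_1$ on which $n>0$.

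Let $J$ be the set of ions within $L'+r_c+1$ of the origin. Because $Q\le K$, their number is bounded and they converge to distinct points. The potential $H_k$ of the other ions satisfies $PH_k=0$ in $\mathcal B_0$. So does $X_kH_k$, since $P$ commutes with rotations. Taking the distributional limit of $X_k\Psi_k=X_kV_k$ gives

$$\partial_1\Psi=F+\sum_{j\in J}\partial_1w(\cdot-R_j),\qquad PF=0 .$$

Away from the ions and the core surfaces, the right side is a smooth function. It vanishes almost everywhere on the set where $n>0$.

Some ion $R_*$ has $|R_*|\le L$. Every chord through the unit ball extends beyond the core of this ion. Hence there is a set of positive measure on which $n>0$ and on which $I=\{j\in J:|x-R_j|>r_c\}$ is fixed and includes $R_*$. On that set,

$$F+\sum_{j\in I}\partial_1w_1(\cdot-R_j)=0 .$$

The left side is locally integrable, and analytic on $\mathcal B_0$ minus finitely many points. It therefore vanishes as a distribution on all of $\mathcal B_0$. Applying $P$ near $R_*$ gives $\partial_1Pw_1=0$, which is impossible for a nonzero distribution supported at a point. ∎

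**Lemma 3.** *There are sets $\Omega\subset\mathcal B$ with $|\mathcal B\setminus\Omega|=o(N)$ such that spherical states with $T\le CN$ satisfy $T\ge c_F\int_\Omega n^{5/3}-o(N)$.*

*Proof.* We reduce the problem to one dimension, in the spirit of Laptev and Weidl [18]. First let the state be supported in a shell $r_1\le r\le r_2$, and put $v=\frac12(3\pi^2n)^{2/3}$. Let $-\lambda_k$ be the negative eigenvalues of $-\frac12d^2/dr^2-v$ on the line. The sharp one-dimensional inequality [19] reads

$$\sum_k\lambda_k^2\le\frac2{15\pi}\int(2v)^{5/2}dr .$$

In the shell, the centrifugal potential is at least $l(l+1)/(2r_2^2)$. For every real $x$ and integer $j\ge0$,

$$\sum_{l<j}(2l+1)\left[x-\tfrac12-l(l+1)\right]=j^2x-\tfrac12j^4\le\tfrac12x^2 .$$

Use this with $x=2r_2^2\lambda_k$, and allow two electrons per orbital. The result is

$$T+\frac1{4r_2^2}\int n-\int vn\ \ge\ -2r_2^2\sum_k\lambda_k^2\ \ge\ -\frac{2r_2^2}{5r_1^2}\int vn .$$

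Since $\int vn=\frac53c_F\int n^{5/3}$, this becomes

$$T\ge\Big[1-\frac23\Big(\frac{r_2^2}{r_1^2}-1\Big)\Big]c_F\int n^{5/3}-\frac1{4r_2^2}\int n. \tag{15}$$

For a general state, take a radial partition $\sum\zeta_i^2=1$ into shells of thickness about $R^{1/2}$, with overlaps of thickness $R^{1/4}$. Then

$$T[\gamma]=\sum_iT[\zeta_i\gamma\zeta_i]-\frac12\int n\sum_i|\nabla\zeta_i|^2 ,$$

and the last term is $O(NR^{-1/2})$. Let $\Omega$ be the part of $\mathcal B$ with $r\ge R^{3/4}$ that lies outside the overlaps. For the shells meeting $\Omega$, $r_2/r_1\to1$ uniformly. Apply Eq. (15) to these shells and drop the others. ∎

**Lemma 4.** *The lattice clusters of Theorem 2(b) are radially uniform. For fixed $a\ge1$ they satisfy $D\big((\rho-n_+)*\eta\big)\le CN/a^4+o(N)$, with $C$ independent of $a$.*

*Proof.* By Landau's theorem [20], a ball of large radius $r$ contains $(r/r_0)^3+O(r^{3/2})$ lattice sites. The ions thus fill a ball of radius $R+O(R^{-1/2})$.

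Replacing the finite sum in Eq. (5) by the periodic one makes an error of squared norm $O(R^2)$. Spherical averaging is a contraction on $L^2(\mathcal B)$, so we may approximate the periodic sum by a trigonometric polynomial. Each nonconstant term averages to a multiple of $\sin(Gr)/(Gr)$, whose squared norm is $o(N)$. This proves Eq. (5).

Put $\sigma=\rho-n_+$. The energy in question is proportional to $\int|\hat\sigma|^2\hat\eta^2q^{-2}\,d^3q$. Let $q_0$ be half the length of the shortest nonzero reciprocal vector.

For $q>q_0$ we have $|\hat\eta|\le C/(aq)^2$. The integral of $|\hat\rho|^2$ over any reciprocal cell is $O(N)$, and so is the integral of $|\hat n_+|^2$ over all space. This range contributes at most $CN/a^4$.

For $q\le q_0$, let $\theta$ be the indicator of $\mathcal B$ smoothed by convolution over a width $t=R^{-1/3}$. Let $\rho_\Lambda$ be the charge of the infinite lattice, and write $\sigma=\theta(\rho_\Lambda-\bar n)+\sigma'$. By Poisson summation, the transform of the first term is bounded by

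$$\bar n\sum_{G\ne0}|\hat\theta(q-G)|\le C\sum_{G\ne0}\frac{R}{G^2(1+tG)^2}\le \frac{CR}{t}.$$

It contributes $O(R^{8/3})$.

The remainder $\sigma'$ lies in a shell of thickness $O(t)$. By Landau's theorem its total absolute charge is $O(R^{5/3})$, and its absolute charge in any unit ball is bounded. After smearing over a small fixed radius, its potential is therefore $O(R)$ and its energy is $O(R^{8/3})$. Choose that radius so that the form factor is at least $1/2$ for $q\le q_0$. Then $\sigma'$ also contributes $O(R^{8/3})=o(N)$. ∎
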